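\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{define}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\bv}{\mathbf{v}}

\title{$L$-packets of maximal unipotent subgroups\\ of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
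Let $U$ be a maximal unipotent subgroup of a symplectic or orthogonal group in characteristic $2$. Boyarchenko and Drinfeld attach a modular category to every $L$-packet of character sheaves on $U$. We determine which categories occur as the rank varies: they are exactly the pointed categories defined by nondegenerate quadratic forms over $\F_2$. The forms of Arf invariant $1$ correspond to packets whose functional dimension is not an integer. As a consequence, for $n \geq 13$ the character degrees of a Sylow $2$-subgroup of $Sp_{2n}(q)$, $q = 2^f$, are not given by finitely many polynomials in $q$.
\end{abstract}

\section*{Introduction}

This article classifies the $L$-packets of character sheaves on maximal unipotent subgroups of classical groups, up to equivalence of their modular categories (cf.\ thm.~\ref{main}, sec.~2.2).

Character sheaves on unipotent groups originate in a computation of Lusztig \cite{Lu2}, who found packets with four elements on the maximal unipotent subgroup of $Sp_4$ in characteristic $2$. Boyarchenko and Drinfeld \cite{BD1}, \cite{BD2} then constructed the theory for an arbitrary unipotent group $G$. The packets are indexed by the minimal idempotents $e$ of the equivariant derived category of $G$, and each of them has two invariants:

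\begin{enumerate}
\item A modular category $\cM_e$, whose simple objects are the character sheaves of the packet.
\item A functional dimension $d_e \in \frac12\Z$. Over $\F_q$, the irreducible characters of the packet have degrees of order $q^{d_e}$.
\end{enumerate}

Deshpande \cite{De2} determined which categories arise when $G$ ranges over all unipotent groups. They form a large class, containing the twisted Drinfeld double of every finite $p$-group. At the other extreme, the packets of a maximal unipotent subgroup of a reductive group in good characteristic are singletons, and $d_e$ is then an integer (cf.\ \cite{Bo1}, \cite{Bo2}). This leaves open the case to which Lusztig's example belongs.

\begin{problem}
Let $U$ be a maximal unipotent subgroup of a reductive group in bad characteristic.

\emph{i)} Which modular categories $\cM_e$ occur for $U$?

\emph{ii)} Is $d_e$ always an integer? Are the character degrees of the groups $U(\F_q)$ given by finitely many polynomials in $q$?
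\end{problem}

The earlier work known to us concerns the finite groups $U(\F_q)$. Their degrees are not all powers of $q$ (\cite{Sa} for classical groups, \cite{LMP1} in general). Gow, Marjoram and Previtali \cite{GMP} found the degrees $q^{n(n-1)/2}/2^m$, $m \leq n/2$, for $Sp_{2n}(q)$. Goodwin, Le, Magaard and Paolini parametrized all the characters in rank at most $4$ and in types $\sD_5$, $\sD_6$, $\mathsf{E}_6$ (\cite{GLMP}, \cite{LMP2}, \cite{LMP3}). Every family of characters found in these works has degree $q^d/p^i$, with $d$ and $i$ integers.

We solve the problem for the classical groups, whose only bad prime is $2$. Every $\cM_e$ is the pointed category of a nondegenerate quadratic space over $\F_2$, and every such space occurs once the rank exceeds its dimension by a fixed constant. Both questions in (ii) have a negative answer. For instance, if $q$ is a power of $4$, a Sylow $2$-subgroup of $Sp_{26}(q)$ has an irreducible character of degree $\frac12 q^{71/2}$ (cf.\ thm.~\ref{degrees}, sec.~2.3). We do not claim that rank $13$ is the first in which this happens. For exceptional groups we obtain only a bound on the order of the twist, and the problem remains open in general.\\

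The proof has two halves. The square of any $g \in U$ lies in the neutral component of the centralizer of $g$. Hence the twist of $\cM_e$ is an involution, which forces $\cM_e$ to be pointed. The formula of Datta \cite{Da} and Deshpande \cite{De2} for the sign of the Gauss sum then identifies $2d_e \bmod 2$ with an Arf invariant. For the converse, we use the method of little groups to pass from $U$ to the stabilizer of a pair of flags. We choose the flags so that this stabilizer carries a nonzero skew-symmetric biextension of a one-dimensional group.\\

Section 1 collects the facts that we use about character sheaves. The results are stated in section 2. Section 3 deals with the twist, and section 4 contains the reductions. These are applied to rank $13$ in section 5, and the proofs are finished in section 6. The appendix treats the exceptional groups.\\

\emph{Notation}. The ground field $k$ is algebraically closed of characteristic $p > 0$, and $p = 2$ in sections 2 to 6. Unipotent groups are smooth but need not be connected. Stabilizers and centralizers carry their reduced structure. We write $G \simeq H$ when $G$ and $H$ have isomorphic perfectizations, e.g., when there is a bijective homomorphism $G \to H$. Such groups have the same character sheaves. Finally, $U_a$ denotes the group of upper unitriangular $a \times a$ matrices.

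\section{Character Sheaves}

\subsection{Definition and properties.}

Let $G$ be a unipotent group and let $\ell \neq p$ be a prime. The category $\mathcal{D}_G(G)$ of conjugation equivariant $\overline{\mathbb{Q}}_\ell$-complexes on $G$ is braided monoidal under convolution. It has a twist $\theta$. On the cohomology of the stalk of an object $M$ at a point $g$, the automorphism $\theta_M$ is the action of the element $g$ of the centralizer $Z_G(g)$. (With the opposite convention one gets $g^{-1}$, which makes no difference below.)

Let $e \in \mathcal{D}_G(G)$ be a minimal idempotent. There is a unique integer $n_e$ such that $e[-n_e]$ is perverse, and one puts $d_e = (\dim G - n_e)/2$. The objects $M$ such that $e * M \cong M$ and $M[-n_e]$ is perverse form a modular category $\cM_e$ with twist $\theta$ \cite{BD2}. Its simple objects, shifted by $-n_e$, form the $L$-packet of $e$. We need two further results (cf.\ \cite{De2}, sec.~2):

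\begin{enumerate}
\item[(P1)] The categorical dimensions of the simple objects of $\cM_e$ are positive integers.
\item[(P2)] The Gauss sum $\sum_X \theta_X \dim(X)^2$, taken over the simple objects of $\cM_e$, is $(-1)^{2d_e}$ times a power of $p$.
\end{enumerate}

The second one rests on Datta's computation of the Witt class of the metric group of a skew-symmetric biextension (\cite{Da}, Thm.~1).

\subsection{Admissible pairs.}

Let $N \subset G$ be a connected subgroup and let $\cL$ be a multiplicative local system on $N$. Denote by $G'$ the normalizer of $(N,\cL)$. The pair is \emph{admissible} if:

i) $G'^0/N$ is commutative.

ii) The homomorphism $\varphi_\cL$ from the perfectization of $G'^0/N$ to its Serre dual, obtained by pulling back $\cL$ along the commutator map, is an isogeny.

iii) For $g \notin G'$, the restrictions of $\cL$ and of its conjugate $\cL^g$ to $(N \cap N^g)^0$ are not isomorphic.

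\begin{define}
The \emph{type} of an admissible pair is $(d,D)$, where
$$
d = \dim (G/G') + \tfrac12 \dim (G'/N), \qquad D = |\pi_0(G')|^2 \cdot |\ker \varphi_\cL|.
$$
\end{define}

The following statement combines results of \cite{BD2} and \cite{De1}; see \cite{De2}, sec.~2.

\begin{enumerate}
\item[(P3)] An admissible pair of type $(d,D)$ gives rise to a minimal idempotent $e$ such that $d_e = d$ and $\cM_e$ has Frobenius--Perron dimension $D$.
\end{enumerate}

\subsection{An example.}

Let $p = 2$, and let $\cH$ be the plane with the group law
$$
(s,w)(s',w') = (s+s',\ w+w'+s^2s').
$$
This is a fake Heisenberg group in the sense of \cite{BD1}. Let $N$ be the central subgroup $s = 0$ and let $\cL$ be the Artin--Schreier sheaf on $N$. The commutator map is $s^2s' + ss'^2$. Identifying the perfectization of $\Ga$ with its dual, we get $\varphi_\cL(s) = s^2 + s^{1/2}$, whose kernel is $\F_4$ (cf.\ \cite{Da}, Appendix A). Thus $(N,\cL)$ is admissible of type $(\frac12,4)$.

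\section{Classical Groups}

\subsection{Maximal unipotent subgroups.}

From now on $p = 2$. Let $V_n = k^{2n}$, with basis $e_1,\dots,e_{2n}$ and coordinates $x_1,\dots,x_{2n}$. Put
$$
\Phi = \sum_{i=1}^n x_i x_{2n+1-i}
$$
and let $\langle\ ,\ \rangle$ be the polar form of $\Phi$, which is alternating and nondegenerate. The maximal unipotent subgroups of the classical groups are the following:

\begin{enumerate}
\item[i)] $U(\sC_n)$ is the subgroup of $U_{2n}$ preserving $\langle\ ,\ \rangle$. Its dimension is $n^2$.
\item[ii)] $U(\sD_n)$ is the subgroup of $U_{2n}$ preserving $\Phi$. Its dimension is $n^2-n$.
\item[iii)] $U(\sB_n)$ is the group of isometries of $(V_n \oplus ke_0,\ \Phi + x_0^2)$ which act on the quotient by $ke_0$ through $U(\sC_n)$.
\end{enumerate}

The homomorphism $U(\sB_n) \to U(\sC_n)$ is bijective, so $U(\sB_n) \simeq U(\sC_n)$. For each $\sX \in \{\sB,\sC,\sD\}$, the action on $e_1^\perp/ke_1$ gives a surjection $U(\sX_{n+1}) \to U(\sX_n)$ with connected kernel. In the orthogonal cases the kernel consists of the Eichler transformations, and
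\begin{equation}\label{eichler}
U(\sB_{n+1}) = (V_n \oplus ke_0) \rtimes U(\sB_n), \qquad U(\sD_{n+1}) = V_n \rtimes U(\sD_n)
\end{equation}
for the natural linear actions.

\subsection{The classification.}

By a \emph{quadratic space} we mean a finite $\F_2$-vector space $A$ with a quadratic form $Q: A \to \F_2$ whose polar form is nondegenerate. Its dimension is even, say $2m$. It is determined up to isomorphism by $m$ and by the Arf invariant, which is given by
\begin{equation}\label{arf}
\sum_{a \in A} (-1)^{Q(a)} = (-1)^{\Arf(Q)}\, 2^m .
\end{equation}
Let $\cM(A,Q)$ be the pointed modular category whose simple objects are indexed by $A$, have dimension $1$, and have twists $(-1)^{Q(a)}$ (cf.\ \cite{DGNO}, sec.~2.11).

\begin{thm}\label{main}
\emph{a)} Let $U$ be $U(\sB_n)$, $U(\sC_n)$ or $U(\sD_n)$, and let $e$ be a minimal idempotent on $U$. Then $\cM_e \cong \cM(A,Q)$ for a quadratic space $(A,Q)$, and
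$$
2d_e \equiv \Arf(Q) \pmod 2 .
$$

\emph{b)} Conversely, let $(A,Q)$ be a quadratic space of dimension $2m$, and suppose that
$$
n \geq \begin{cases} 2m & \text{if } \Arf(Q) = 0, \\ 2m+11 & \text{if } \Arf(Q) = 1. \end{cases}
$$
Then each of $U(\sB_n)$, $U(\sC_n)$, $U(\sD_{n+2})$ has a minimal idempotent $e$ such that $\cM_e \cong \cM(A,Q)$.
\end{thm}

\emph{Remark}. By (a), every packet has $4^m$ elements for some $m$. Its $S$-matrix is the Fourier matrix of a symplectic space over $\F_2$, as for the families of unipotent characters of the classical groups themselves \cite{Lu1}. Those families correspond to the doubles of the groups $(\Z/2)^m$, that is, to Arf invariant $0$.\\

Part (a) is proved in sec.~3 and part (b) in sec.~6.

\subsection{An application.}

Suppose that $k = \overline{\F}_2$ and that $U$ is defined over $\F_q$, with Frobenius endomorphism $\Fr$. The $\F_q$-structure need not be split. Fix an isomorphism $\overline{\mathbb{Q}}_\ell \cong \mathbb{C}$. Boyarchenko (\cite{Bo2}, secs.~1 and 2) proved that the irreducible characters of $U(\F_q)$ are partitioned into sets $P_e$, indexed by the $\Fr$-stable minimal idempotents, with the following properties. The trace functions of the $\Fr$-stable character sheaves in the packet of $e$ form an orthogonal basis of the span of $P_e$, and
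\begin{equation}\label{squares}
\sum_{\chi \in P_e} \chi(1)^2 = q^{2d_e}.
\end{equation}
Let $e$ be $\Fr$-stable, with $\cM_e \cong \cM(A,Q)$. The $\Fr$-stable simple objects form a subgroup $A^{\Fr} \subset A$. Let $t_a$, for $a \in A^{\Fr}$, be their trace functions, which are defined up to scalars.

\begin{prop}\label{packet}
The set $P_e$ consists of $|A^{\Fr}|$ characters, all of degree $q^{d_e}|A^{\Fr}|^{-1/2}$. There is a bijection $\chi \mapsto \omega_\chi$ from $P_e$ to $\Hom(A^{\Fr},\{\pm1\})$ such that $t_a$ is proportional to $\sum_\chi \omega_\chi(a)\chi$.
\end{prop}

\begin{proof}
The span of $P_e$ is a commutative algebra under convolution. Its primitive idempotents are $\epsilon_\chi = \chi(1)\chi/|U(\F_q)|$. By the trace formula, $t_a * t_b$ is a nonzero multiple of $t_{a+b}$. A symmetric $2$-cocycle with values in $\mathbb{C}^\times$ is a coboundary, so we can rescale to get $t_a * t_b = t_{a+b}$. Our algebra is then the group algebra of $A^{\Fr}$. This gives a bijection $\chi \mapsto \omega_\chi$ such that
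$$
\epsilon_\chi = |A^{\Fr}|^{-1}\sum_a \omega_\chi(a)\,t_a, \qquad t_a = \sum_\chi \omega_\chi(a)\,\epsilon_\chi .
$$
In particular $t_0(g^{-1}) = \overline{t_0(g)}$. For $a \neq 0$, orthogonality gives
$$
t_a(1) = (t_a * t_0)(1) = \sum_g t_a(g)\overline{t_0(g)} = 0 .
$$
So $\epsilon_\chi(1) = \chi(1)^2/|U(\F_q)|$ does not depend on $\chi$, and we conclude by \eqref{squares}.
\end{proof}

The packets of Arf invariant $1$ thus contribute odd powers of $\sqrt q$ to the degrees. Here is an explicit instance, which is proved in sec.~6 without using sheaves.

\begin{thm}\label{degrees}
Let $q = 2^f$. Put $c = \sqrt2$ if $f$ is odd and $c = 2$ if $f$ is even.

\emph{a)} For $n \geq 13$, a Sylow $2$-subgroup of $Sp_{2n}(q)$ has an irreducible character of degree $q^{71/2}/c$.

\emph{b)} For $n \geq 15$, a Sylow $2$-subgroup of $\Omega^{\pm}_{2n}(q)$ has an irreducible character of degree $q^{97/2}/c$.
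\end{thm}

\begin{cor}
Fix $n$ and one of these families of groups. No finite set of polynomials in $q$ gives all the character degrees of the Sylow $2$-subgroup for infinitely many $q$.
\end{cor}

\begin{proof}
If $P$ is a polynomial and $d \in \frac12 + \Z$, then $|P(q)|/q^d$ tends to $0$ or to $\infty$.
\end{proof}

\section{The Twist}

In this section we prove thm.~\ref{main}/(a). Since $U(\sB_n) \simeq U(\sC_n)$, we may assume that $U$ is $U(\sC_n)$ or $U(\sD_n)$.

\begin{lem}\label{square}
For every $g \in U$ one has $g^2 \in Z_U(g)^0$.
\end{lem}

\begin{proof}
Let $R = k[g] \subset \operatorname{End}(V_n)$ and $\mathfrak{m} = (g-1)R$. The elements of $\mathfrak{m}$ are strictly upper triangular. Let $y \mapsto \bar y$ be the adjoint with respect to $\langle\ ,\ \rangle$. It sends $g$ to $g^{-1} \in 1 + \mathfrak{m}$, so it preserves $R$ and $\mathfrak{m}$. For $y \in 1+\mathfrak{m}$ put $\rho(y) = y\bar y^{-1}$. This matrix is unitriangular and commutes with $g$. It is symplectic because $R$ is commutative.

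If $g$ preserves $\Phi$, then so does $\rho(y)$. Indeed, for $y = \sum a_i g^i$ we have
$$
\Phi(yv) = \sum_i a_i^2\,\Phi(v) + \sum_{i<j} a_ia_j \langle v, g^{j-i}v\rangle .
$$
The right side is unchanged when $g$ is replaced by $g^{-1}$. Hence $\Phi(yv) = \Phi(\bar y v)$ for all $v$, and it remains to substitute $\bar y^{-1}v$ for $v$.

Thus $\rho$ maps the connected variety $1+\mathfrak{m}$ to $Z_U(g)$. As $\rho(1) = 1$ and $\rho(g) = g^2$, the lemma follows.
\end{proof}

\emph{Remark}. The map $y \mapsto y\bar y^{-1}$ is a standard tool for algebras with involution. For related results on the components of unitary groups in characteristic $2$, see \cite{Se}.

\begin{cor}\label{twist}
If $X$ is a simple object of $\cM_e$, then $\theta_X = \pm1$.
\end{cor}

\begin{proof}
The automorphism $\theta_X$ is a scalar. Choose a point $g$ at which the stalk of $X$ is nonzero. The group $Z_U(g)$ acts on the cohomology of this stalk through its group of components. So $g^2$ acts trivially, and $\theta_X^2 = 1$.
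\end{proof}

The next lemma is part of the classification of modular categories of Frobenius--Schur exponent $2$ by Wan and Wang \cite{WW}. We include its short proof.

\begin{lem}\label{pointed}
Let $\cM$ be a modular category whose simple objects have positive integral dimensions and twists $\pm1$. Then $\cM \cong \cM(A,Q)$ for a quadratic space $(A,Q)$.
\end{lem}

\begin{proof}
Let $X_i$ be the simple objects, with dimensions $\delta_i$ and twists $\theta_i$, and put $D = \sum \delta_i^2$. Let $X$ be simple and let $N_{ij}^X$ be its multiplicity in $X_i \otimes X_j$. The second Frobenius--Schur indicator $\nu_2(X)$ is $\pm1$ if $X$ is self-dual, and $0$ otherwise. Bantay's formula (\cite{Ba}; \cite{NS}, sec.~7) states that
$$
\nu_2(X) = \frac1D \sum_{i,j} N_{ij}^X\, \delta_i \delta_j\, (\theta_i/\theta_j)^2 .
$$
In our case the right side equals $D^{-1}\sum_i \delta_i \dim(X_i^* \otimes X) = \dim X$. Hence $X$ is self-dual of dimension $1$. Then $X \otimes X$ contains the unit object and has dimension $1$, so it is the unit object.

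Therefore $\cM$ is pointed, and its simple objects form an elementary abelian $2$-group $A$. A pointed modular category with all dimensions equal to $1$ is determined by its twist, which is a nondegenerate quadratic form on $A$ (\cite{DGNO}, sec.~2.11). Here this form has values $\pm1$, so it can be written as $(-1)^Q$.
\end{proof}

By (P1) and cor.~\ref{twist}, the lemma applies to $\cM_e$. Comparing (P2) with \eqref{arf} gives $2d_e \equiv \Arf(Q) \pmod 2$. This proves thm.~\ref{main}/(a).

\section{Reductions}

By thm.~\ref{main}/(a) and (P3), an admissible pair of type $(d,4^m)$ for $U$ produces the quadratic space of dimension $2m$ and Arf invariant $2d \bmod 2$. To prove part (b), it is therefore enough to construct admissible pairs of suitable types.

\begin{define}
Let $G$, $H$ be unipotent groups and let $r$ be an integer. We write $H \prec_r G$ if, whenever $H$ has an admissible pair of type $(d,D)$, the group $G$ has one of type $(d+r,D)$.
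\end{define}

Clearly $K \prec_r H$ and $H \prec_{r'} G$ imply $K \prec_{r+r'} G$.

\subsection{Little groups.}

Part (ii) below is the geometric form of the method of Wigner and Mackey; compare \cite{De2}, sec.~3.1.

\begin{lem}\label{little}
\emph{i)} If $\pi: G \to H$ is surjective with connected kernel, then $H \prec_0 G$.

\emph{ii)} Let a unipotent group $L$ act linearly on a vector space $W$. Let $\lambda$ be a linear form on $W$, with stabilizer $L_\lambda$. Then $L_\lambda \prec_r W \rtimes L$, where $r = \dim L - \dim L_\lambda$.

\emph{iii)} An admissible pair of type $(d,D)$ for $H$ is admissible of type $(d,4D)$ for $\Z/2 \times H$.
\end{lem}

\begin{proof}
i) Let $(N,\cL)$ be admissible for $H$, with normalizer $H'$. The inverse image of a connected subgroup of $H$ is connected, and nonisomorphic local systems on the subgroup have nonisomorphic pullbacks. So $(\pi^{-1}N,\pi^*\cL)$ has normalizer $\pi^{-1}H'$ and satisfies condition (iii) of sec.~1.2. We have $\pi^{-1}H'/\pi^{-1}N \simeq H'/N$, with the same homomorphism $\varphi_\cL$. Hence the new pair is admissible of the same type.

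ii) Let $(N,\cL)$ be admissible for $L_\lambda$, with normalizer $L'$. The map $(w,l) \mapsto (\lambda(w),l)$ is a homomorphism
$$
\alpha: W \rtimes L_\lambda \to \Ga \times L_\lambda .
$$
Let $\cL_\lambda$ be the pullback by $\lambda$ of the Artin--Schreier sheaf. Since $\alpha$ is a homomorphism, $\widetilde\cL = \cL_\lambda \boxtimes \cL$ is multiplicative on $\widetilde N = W \rtimes N$.

Let $g = (w,l) \in W \rtimes L$. If $l \notin L_\lambda$, then $\widetilde\cL$ and $\widetilde\cL^g$ already differ on $W$, since distinct linear forms give nonisomorphic local systems. If $l \in L_\lambda$, the conjugate of our pair by $g$ is $(W \rtimes N^l, \cL_\lambda \boxtimes \cL^l)$. It follows that the normalizer is $W \rtimes L'$ and that condition (iii) of sec.~1.2 holds. The quotient of the normalizer by $\widetilde N$ is $L'/N$. Since $\alpha$ sends commutators into $0 \times L_\lambda$, we have $\varphi_{\widetilde\cL} = \varphi_\cL$. So $(\widetilde N,\widetilde\cL)$ is admissible, $D$ is unchanged, and $d$ increases by $r$.

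iii) The normalizer is multiplied by $\Z/2$, and nothing else changes.
\end{proof}

\subsection{Flags.}

Reductions which locate a prescribed group in the character theory of a unitriangular group appear in \cite{Ev} and \cite{PS}. We need a version relative to a given linear group.

Let $H \subset GL(M)$ be a unipotent group. Denote by $H^{[a]} \subset GL(k^a \oplus M)$ the group of block matrices
$$
\begin{pmatrix} u & y \\ 0 & h \end{pmatrix}, \qquad u \in U_a,\quad y \in \Hom(M,k^a),\quad h \in H .
$$
Note that $(H^{[b]})^{[a]} = H^{[a+b]}$. For a sequence $\bv = (v_1,\dots,v_a)$ of linearly independent vectors in $M$, let $H_\bv$ be the subgroup of $H$ which preserves $kv_1 + \dots + kv_i$ for every $i$. As $H$ is unipotent, $h \in H$ lies in $H_\bv$ if and only if
\begin{equation}\label{flag}
(h-1)v_i \in kv_1 + \dots + kv_{i-1} \qquad (1 \leq i \leq a).
\end{equation}

\begin{lem}\label{oneflag}
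One has $H_\bv \prec_r H^{[a]}$, where $r = \binom a2 + \dim H - \dim H_\bv$.
\end{lem}

\begin{proof}
We have $H^{[a]} = \Hom(M,k^a) \rtimes (U_a \times H)$, where $(u,h)$ acts by $y \mapsto uyh^{-1}$. Let $\mu: k^a \to M$ send the standard basis to $\bv$, and put $\lambda(y) = \operatorname{tr}(y\mu)$. The pair $(u,h)$ fixes $\lambda$ if and only if $h\mu = \mu u$. For a given $h$, such a $u$ exists exactly when \eqref{flag} holds, and it is then unique. So the stabilizer of $\lambda$ is isomorphic to $H_\bv$, and lem.~\ref{little}/(ii) applies.
\end{proof}

\begin{prop}\label{twoflags}
Let $\bv$ and $\bv'$ be two linearly independent sequences in $M$, of lengths $a$ and $b$, and let $S = H_\bv \cap H_{\bv'}$. Then $S \prec_r H^{[a+2b]}$, where
$$
r = \binom{a+b}2 + \binom b2 + \dim H - \dim S .
$$
\end{prop}

\begin{proof}
Consider the sequence in $k^b \oplus M$ formed by the standard basis of $k^b$, followed by $\bv$. Its length is $a+b$, and the stabilizer of its flag in $H^{[b]}$ is $(H_\bv)^{[b]}$. Applying lem.~\ref{oneflag} to $H^{[b]}$, we get
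$$
(H_\bv)^{[b]} \prec_{r_1} H^{[a+2b]}, \qquad r_1 = \tbinom{a+b}2 + \dim H - \dim H_\bv .
$$
Applying it to $H_\bv$ and $\bv'$, we get
$$
S \prec_{r_2} (H_\bv)^{[b]}, \qquad r_2 = \tbinom b2 + \dim H_\bv - \dim S .
$$
Finally $r = r_1 + r_2$.
\end{proof}

\begin{lem}\label{restrict}
There is a surjection $U(\sC_{n+a}) \to U(\sC_n)^{[a]}$ with connected kernel.
\end{lem}

\begin{proof}
Let $E \subset V_{n+a}$ be spanned by $e_1,\dots,e_a$, so that $E^\perp = E \oplus V_n$. The map is restriction to $E^\perp$. Every element of $U(\sC_n)^{[a]}$ is an isometry of $E^\perp$, because $E$ is the radical of $E^\perp$. By Witt's theorem it extends to a symplectic automorphism of $V_{n+a}$. This extension is unitriangular on the first half of the basis, hence by duality on all of it. The kernel is the vector group of symmetric maps $V_{n+a}/E^\perp \to E$.
\end{proof}

\subsection{Nonsingular vectors.}

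We use a standard fact about orthogonal groups in characteristic $2$ (cf.\ \cite{Ta}, ch.~11). Let $\Psi$ be a quadratic form on $V_{n+1}$ with polar form $\langle\ ,\ \rangle$, and let $w$ be a vector with $\Psi(w) \neq 0$. The stabilizer $O(\Psi)_w$ maps onto $Sp(w^\perp/kw)$, and the kernel is generated by the reflection in $w$. Together with the Dickson invariant, this gives a bijective homomorphism
\begin{equation}\label{dickson}
O(\Psi)_w \to \Z/2 \times Sp(w^\perp/kw).
\end{equation}

\begin{prop}\label{vectors}
For $n \geq 0$ one has:

\emph{i)} $\Z/2 \times U(\sC_n) \prec_{2n+1} U(\sC_{n+2})$.

\emph{ii)} $U(\sC_n) \prec_n U(\sD_{n+2})$.
\end{prop}

\begin{proof}
i) By \eqref{eichler} we have $U(\sC_{n+2}) \simeq (V_{n+1} \oplus ke_0) \rtimes U(\sB_{n+1})$. Take $\lambda = x_0 + x_1$. An isometry of $\Phi + x_0^2$ fixes $\lambda$ if and only if it fixes
$$
\Psi = \Phi + x_0^2 + \lambda^2 = \Phi + x_1^2 .
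$$
This is a form on the quotient $V_{n+1}$, so the stabilizer of $\lambda$ maps bijectively to $U(\sC_{n+1}) \cap O(\Psi)$. Now $U(\sC_{n+1})$ consists of the symplectic maps which fix $e_1$ and act on $e_1^\perp/ke_1$ through $U(\sC_n)$. Since $\Psi(e_1) = 1$, the map \eqref{dickson} with $w = e_1$ identifies our intersection with $\Z/2 \times U(\sC_n)$. Its codimension is $(n+1)^2 - n^2$, and we apply lem.~\ref{little}/(ii).

ii) We have $U(\sD_{n+2}) = V_{n+1} \rtimes U(\sD_{n+1})$. Take $\lambda = \langle w,\cdot\rangle$, where $w \in ke_{n+1} + ke_{n+2}$ satisfies $\Phi(w) \neq 0$. The remaining basis vectors identify $w^\perp/kw$ with $V_n$. Let $K$ be the inverse image of $0 \times U(\sC_n)$ under \eqref{dickson}, with $\Psi = \Phi$. It is connected and unipotent, and it contains the stabilizer of $w$ in $U(\sD_{n+1})$.

Conversely, put $E_i = ke_1 + \dots + ke_i$ for $i \leq n$. The group $K$ preserves $E_i + kw$, hence also the zero set of $\Phi$ in this space, which is $E_i$. It acts on the plane $E_n^\perp/E_n$ by isometries fixing $w$. There are only two of these, so the action is trivial. Therefore $K \subset U(\sD_{n+1})$, and $K$ is the stabilizer of $\lambda$. Its codimension is $n(n+1) - n^2$, and we again apply lem.~\ref{little}/(ii).
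\end{proof}

\section{The Case of Rank $13$}

The group $U(\sC_2)$ consists of the matrices
$$
h(s,t,x,z) = \begin{pmatrix} 1 & s & x & z \\ 0 & 1 & t & x+st \\ 0 & 0 & 1 & s \\ 0 & 0 & 0 & 1 \end{pmatrix}.
$$
The coordinates $s$ and $t$ are additive; they correspond to the short and the long simple root. Let $S \subset U(\sC_2)$ be the subgroup $s = t$, of dimension $3$.

\begin{lem}\label{fake}
The map $h(s,s,x,z) \mapsto (s,\ z+sx)$ is a surjective homomorphism $S \to \cH$ with connected kernel.
\end{lem}

\begin{proof}
The product of $h(s,s,x,z)$ and $h(s',s',x',z')$ has coordinates
$$
s'' = s+s', \qquad x'' = x+x'+ss', \qquad z'' = z+z'+sx'+s'x+ss'^2 .
$$
Hence $z''+s''x'' = (z+sx) + (z'+s'x') + s^2s'$, which is the group law of sec.~1.3. The kernel is the line $s = z = 0$.
\end{proof}

We now cut out $S$ by two flags. Let $H = U(\sC_4)$, acting on $V_4 = k^8$, and put
$$
\bv = (e_3+e_7,\ \ e_4+e_8,\ \ e_3,\ \ e_1+e_4,\ \ e_2+e_5), \qquad \bv' = (e_7,\ e_8).
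$$

\begin{lem}\label{stabilizer}
The group $H_\bv \cap H_{\bv'}$ is isomorphic to $S$.
\end{lem}

\begin{proof}
An element $g \in H_{\bv'}$ preserves $ke_1+ke_2$ and $ke_7+ke_8$. So it preserves the orthogonal complement of their sum, which is spanned by $e_3,\dots,e_6$. On this complement it acts by a matrix $h(s,t,x,z)$. On the two planes it acts by
$$
ge_1 = e_1, \quad ge_2 = e_2 + \gamma e_1, \quad ge_7 = e_7, \quad ge_8 = e_8 + \gamma e_7 ,
$$
where the two coefficients are equal because $\langle ge_2, ge_8\rangle = 0$. Conversely, all values of $\gamma,s,t,x,z$ give elements of $H_{\bv'}$.

For such a $g$, the map $g-1$ kills $v_1$ and $v_3$, and
$$
(g-1)v_2 = se_3 + \gamma e_7, \qquad (g-1)v_4 = se_3, \qquad (g-1)v_5 = \gamma e_1 + xe_3 + te_4 .
$$
Condition \eqref{flag} thus holds automatically for $i = 1,3,4$. For $i = 2$ it says that $\gamma = s$. The vectors $v_1,\dots,v_4$ span the same space as $e_3$, $e_7$, $e_4+e_8$, $e_1+e_4$. So for $i = 5$ the condition says that $\gamma = t$. The intersection is therefore given by $\gamma = s = t$.
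\end{proof}

\begin{prop}\label{thirteen}
The group $U(\sC_{13})$ has an admissible pair of type $(\frac{71}2,4)$.
\end{prop}

\begin{proof}
Apply prop.~\ref{twoflags} with $a = 5$ and $b = 2$. We get $r = 21 + 1 + 16 - 3 = 35$. Together with lem.~\ref{fake} and lem.~\ref{restrict}, this gives
\begin{equation}\label{chain}
\cH \prec_0 S \prec_{35} U(\sC_4)^{[9]} \prec_0 U(\sC_{13}).
\end{equation}
By sec.~1.3, the group $\cH$ has an admissible pair of type $(\frac12,4)$.
\end{proof}

\section{Completion of the Proofs}

\subsection{The proof of Theorem \ref{main}/(b).}

Suppose that $U(\sC_n)$ has an admissible pair of type $(d,D)$. Then:

\begin{enumerate}
\item $U(\sC_{n+1})$ has one of type $(d,D)$, by lem.~\ref{little}/(i).
\item $U(\sC_{n+2})$ has one of type $(d+2n+1,4D)$, by lem.~\ref{little}/(iii) and prop.~\ref{vectors}/(i).
\item $U(\sD_{n+2})$ has one of type $(d+n,D)$, by prop.~\ref{vectors}/(ii).
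\end{enumerate}

None of these steps changes $d$ modulo $\Z$. Starting from the trivial group $U(\sC_0)$, steps 1 and 2 give a pair for $U(\sC_n)$ with $d \in \Z$ and $D = 4^m$ whenever $n \geq 2m$. Starting from prop.~\ref{thirteen}, they give a pair with $d \in \frac12 + \Z$ and $D = 4^m$ whenever $m \geq 1$ and $n \geq 13 + 2(m-1)$. These pairs pass to $U(\sB_n) \simeq U(\sC_n)$, and to $U(\sD_{n+2})$ by step 3. As explained at the start of sec.~4, this proves the theorem.

\subsection{The proof of Theorem \ref{degrees}.}

Put $\psi(w) = (-1)^{\Tr(w)}$, where $\Tr$ is the trace from $\F_q$ to $\F_2$. View $\psi$ as a character of the central subgroup $s = 0$ of $\cH(\F_q)$. The associated commutator pairing on $\F_q$ is
$$
\psi(s^2s' + ss'^2) = \psi\big((s^4+s)s'^2\big).
$$
Its radical is $\F_q \cap \F_4$, which has $c^2$ elements. Hence $\cH(\F_q)$ has an irreducible character of degree $q^{1/2}/c$.

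All the groups, maps and linear forms used to obtain \eqref{chain} are defined over $\F_2$. A surjection with connected kernel is surjective on $\F_q$-points by Lang's theorem, so characters can be inflated along it. In the situation of lem.~\ref{little}/(ii), let $\chi$ be an irreducible character of $L_\lambda(\F_q)$. By Clifford theory, $(\psi\circ\lambda) \otimes \chi$ induces to an irreducible character of $(W \rtimes L)(\F_q)$, of degree $[L(\F_q):L_\lambda(\F_q)]\,\chi(1)$. The two steps in the proof of prop.~\ref{twoflags} thus multiply degrees by
$$
q^{21}\,[H(\F_q):H_\bv(\F_q)] \cdot q\,[H_\bv(\F_q):S(\F_q)] = q^{35}.
$$
This gives a character of $U(\sC_{13})(\F_q)$ of degree $q^{71/2}/c$. Part (a) follows by inflation.

For (b), the two $\F_q$-structures on $U(\sD_{15})$ are obtained by making the middle plane of $V_{15}$ split or anisotropic over $\F_q$. In either case the vector $w$ in the proof of prop.~\ref{vectors}/(ii) can be chosen rational. Its stabilizer in $U(\sD_{14})(\F_q)$ is then isomorphic to $U(\sC_{13})(\F_q)$ and has index $q^{13}$. We obtain the degree $q^{13} \cdot q^{71/2}/c$, and conclude by inflation again.

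\section*{Appendix: Exceptional Groups}

Here $p$ is arbitrary. Let $G$ be almost simple and simply connected of rank $r$. Let $B$ be a Borel subgroup, with unipotent radical $U$. For a regular unipotent element $u$, let $\nu$ be the order of $u$ in $\pi_0(Z_G(u))$. The known component groups (\cite{Lo}, \cite{LS}) show that $\nu = 1$ if $p$ is good. If $p$ is bad, then $\nu$ divides $p$, except when $p = 2$ and $G$ has type $\mathsf{F}_4$, $\mathsf{E}_7$ or $\mathsf{E}_8$, where $\nu$ divides $4$.

\begin{prop}\label{regular}
For every $g \in U$ one has $g^\nu \in Z_U(g)^0$. Hence $\theta^\nu = 1$ on every character sheaf on $U$.
\end{prop}

\begin{proof}
We use the group version of Ng\^o's homomorphism from the regular centralizer (\cite{Ng}, sec.~2). Let $\xi: G \to C = \mathbb{A}^r$ be given by the fundamental characters. By Steinberg \cite{St}, $\xi$ has a section $\sigma$ with values in the set $G_{\mathrm{reg}}$ of regular elements, and $\sigma(C)$ meets each regular class once. Moreover $G_{\mathrm{reg}}$ is open, and its complement has codimension $3$.

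The map $G \times C \to G_{\mathrm{reg}}$, $(h,y) \mapsto h\sigma(y)h^{-1}$, is a surjection of smooth varieties whose fibers all have dimension $r$. So it is faithfully flat. By base change, the scheme-theoretic centralizer $J \subset G \times C$ of $\sigma$ is flat over $C$. Over the dense open set where $\sigma(y)$ is semisimple, the fibers of $J$ are maximal tori. Hence $J$ is commutative. The map $G \times J \to G$, $(h,j) \mapsto hjh^{-1}$, therefore descends to $G_{\mathrm{reg}} \times_C J$. Since $G \times_C J$ is flat over the smooth variety $G$ and the target is affine, the descended map extends to a morphism
$$
\iota: G \times_C J \to G .
$$
Write $\iota_g: J_{\xi(g)} \to G$ for its restriction over $g$. The following statements are clear when $g$ is regular semisimple:

i) $\iota_g$ is a homomorphism whose image commutes with $g$.

ii) $\iota_g(\sigma(\xi(g))) = g$.

iii) If $g \in B$, the image of $\iota_g$ lies in $B$.

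\noindent Regular semisimple elements are dense in $G$ and in $B$, and $J$ is flat over $C$. So these statements hold for all $g$.

Now let $g \in U$. Then $u = \sigma(\xi(g))$ is regular unipotent, and $\iota_g$ gives a homomorphism $Z_G(u) \to Z_B(g)$ which sends $u$ to $g$. The group $Z_G(u)^0$ is unipotent \cite{St} and contains $u^\nu$. Its image lies in $Z_U(g)^0$, which proves the first assertion. The second follows as in cor.~\ref{twist}.
\end{proof}

\begin{cor}
Thm.~\emph{\ref{main}/(a)} also holds for the maximal unipotent subgroups of $\mathsf{G}_2$ and $\mathsf{E}_6$ in characteristic $2$.
\end{cor}

\begin{proof}
In these cases $\nu$ divides $2$, so the argument of sec.~3 applies with prop.~\ref{regular} in place of lem.~\ref{square}.
\end{proof}

\end{document}
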